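# An Exponential-Time Algorithm for Reachability in Branching VASS in Dimension Two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Branching VASS (BVASS) extend vector addition systems with states by rules that add up the counters of two independent computations. The complexity of their reachability problem is known in dimension one. In dimension two the problem is known to be decidable, but no complexity upper bound has been available. This paper shows that it is in EXPTIME, even when all numbers are written in binary. The algorithm rests on a structure theorem: every reachability set is a union of cells cut out of the plane by lines with exponentially bounded coefficients and by a single exponentially bounded modulus. Inclusion, equivalence and boundedness of reachability sets are consequently in EXPTIME as well.

## 1 Introduction

A vector addition system with states (VASS) is a finite automaton whose transitions add integer vectors to a tuple of counters that must stay non-negative. The number of counters is its dimension. Reachability in VASS is Ackermann-complete [6, 13, 14], but it is much easier in dimension two. There, reachability sets are semilinear [10], and reachability is PSPACE-complete under binary encoding and NL-complete under unary encoding [4].

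Much less is known about *branching* VASS (BVASS), whose computations are trees and whose reachability problem corresponds to provability in multiplicative exponential linear logic [7]. Göller, Haase, Lazić and Totzke [9] proved that reachability in dimension one is P-complete under unary encoding. They also showed that it is NP-hard in dimension two, and noted that their method depends on there being only one counter. Figueira, Lazić, Leroux, Mazowiecki and Sutre [8] proved PSPACE-completeness in dimension one under binary encoding.

Decidability in dimension two was established by Bizière, Hilaire, Leroux and Sutre [1], who showed that the reachability sets are effectively semilinear. Bizière, Leroux and Sutre gave a second proof [2], and recently proved decidability in all dimensions [3]. These arguments are not quantitative. Termination is shown by contradiction in [1] and by a well-quasi-order in [2], and [3] explicitly leaves upper bounds open.

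This paper proves that reachability in BVASS in dimension two (BVASS₂) is in EXPTIME under binary encoding. As far as we know, this is the first complexity upper bound for the problem. We do not prove a matching lower bound; the best one known remains PSPACE.

The main obstacle is that branching feeds reachable vectors back into the system as counter updates. If known bounds for VASS are applied to one level of branching after another, the numbers are raised to a power at each level. We instead analyse whole trees in a constant number of stages. Section 4.1 finds small witnesses for coverability within a residue class. Section 4.2 shows that large counter values can be pumped, and that one of polynomially many *patterns* in the tree certifies this. Since there are so few patterns, their periods have an exponentially bounded common multiple. Sections 4.3 and 4.4 describe the reachability sets near the axes and away from them. The algorithm is then a fixed-point computation on a finite partition of the plane. Section 5 applies it to further decision problems.

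Several ingredients come from earlier work. Combining counter-decreasing cycles with coverability modulo a number is the approach taken in dimension one [8, 9]. The threshold arguments follow Rackoff [17], and treating the axes separately from the interior is standard for VASS in dimension two [4, 10, 15]. The graph of Section 2.2 is the instantiated VASS of [1], and the pump monoids of Section 4.2 are a form of the amalgamation property of [2]. Semilinear inductive invariants also underlie [3]. Ours are computed by abstract interpretation [5].

Some technical proofs are given in the appendix.

## 2 Preliminaries

The components of $z\in\mathbb Z^2$ are $z_x$ and $z_y$, or just $x$ and $y$, and $\|z\|$ is its maximum norm. Order, minima and congruences are taken component-wise, with a number $B$ standing for $(B,B)$. A vector is *positive* if both components are positive. For $g>0$, the vector $(g,0)$ is *horizontal* and $(0,g)$ is *vertical*. The *slope* of $p\in\mathbb N^2\setminus\{0\}$ is $p_x/p_y\in[0,\infty]$. Every node of a tree counts as its own ancestor and descendant.

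### 2.1 Branching Vector Addition Systems

**Definition 1.** A BVASS₂ consists of a finite set $Q$ of states and a finite set of rules $q\leftarrow a+r_1+\dots+r_k$, where $k\in\{0,1,2\}$, $q,r_i\in Q$ and $a\in\mathbb Z^2$.

A *derivation* is a finite tree labelled with rules, in which a node labelled as above has state $q$ and has $k$ children with states $r_1,\dots,r_k$. The *value* $z(v)=(x(v),y(v))$ of such a node $v$ is $a$ plus the values of its children. A *reachability tree*, or *run*, is a derivation with all values in $\mathbb N^2$. A configuration $q(z)$ is *reachable* if the root of some run has state $q$ and value $z$. The set of these $z$ is $\mathrm{reach}(q)$.

The model of [9] is a special case. A final state $q$ is the rule $q\leftarrow0$, a transition $(q,a,r)$ is $q\leftarrow-a+r$, and a branching transition $(q,r,r')$ is $q\leftarrow0+r+r'$.

> **Reachability in BVASS₂**
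> *Input:* A BVASS₂, a state $q$ and $z\in\mathbb N^2$, with all numbers in binary.
> *Question:* Is $q(z)$ reachable?

Throughout, $n=|Q|$, the integer $W\ge1$ bounds the norms of the vectors in the rules, and $w=nW$.

**Theorem 2.** *Reachability in BVASS₂ is in EXPTIME. More precisely, it is decidable in time $(2nW)^{\mathrm{poly}(n)}$ times a polynomial in the length of the input.*

Two points of $\mathbb N^2$ lie in the same *$(K,D)$-cell* if they are congruent modulo $D$ and give the same sign ($-$, $0$ or $+$) to $\alpha x+\beta y-\gamma$ for all integers $\alpha,\beta,\gamma\in[-K,K]$. Theorem 2 will follow from the next result.

**Theorem 3.** *For every BVASS₂ there are $K,D\le(2nW)^{\mathrm{poly}(n)}$ such that every set $\mathrm{reach}(q)$ is a union of $(K,D)$-cells.*

A number or vector is *small in* parameters $a_1,\dots,a_k\ge1$ if its norm is at most $(2nWa_1\cdots a_k)^{\mathrm{poly}(n)}$, for a polynomial that depends only on the statement being made. It is *small* if this holds without parameters. Sums and products of $\mathrm{poly}(n)$ small numbers are small, and whatever is small in small parameters is small. The same goes for whatever is small with respect to another BVASS₂ that has $\mathrm{poly}(n)$ states and small vectors in its rules.

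Every statement below has a mirror image with $x$ and $y$ exchanged. Constants are chosen to serve both versions.

### 2.2 Walks and Loops

We define a graph on $Q$ with possibly infinitely many edges. A rule $q\leftarrow a+r$ gives an edge from $r$ to $q$ with *effect* $a$. A rule $q\leftarrow a+r+r'$ gives, for each $s\in\mathrm{reach}(r')$, an edge from $r$ to $q$ with effect $a+s$ and *side* $r'(s)$, and likewise with $r$ and $r'$ exchanged.

The effect of a walk is the sum of the effects of its edges. The walk is *enabled* at $z$ if adding the effect of any prefix to $z$ gives a vector in $\mathbb N^2$. Enabled walks lead from reachable configurations to reachable configurations. Every edge has effect at least $-W$, so a walk of length $k$ is enabled at every $z\ge kW$. In a run, the path from a node $v$ up to an ancestor is a walk enabled at every $z\ge z(v)$.

A *cycle at $r$* is a non-empty walk from $r$ to $r$. It is *simple* if it has no other repetition of a state. In formulas, a cycle stands for its effect. Every walk decomposes into a simple path and simple cycles.

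A *crown* of a derivation is a non-empty set $U$ of nodes that is closed under ancestors. Its *feet* are its nodes without a child in $U$. Its *border* consists of the nodes outside $U$ whose parent is in $U$. Its *depth* is the largest number of nodes on a downward path in $U$. The crown *defined by* a property of the root consists of the nodes all of whose ancestors have that property.

We use three elementary facts. The second follows by induction from the feet upwards.

* **(F1)** If $a\ge-L$, and $s_i,s_i'\in\mathbb N$ satisfy $s'_i\ge\min(s_i,C+L)$, then $a+\sum s'_i\ge\min(a+\sum s_i,\,C)$.
* **(F2)** If $U$ has depth at most $h$, its border nodes have $x\ge0$, and its feet have $x\ge X\ge hW$, then all its nodes have $x\ge X-hW$.
* **(F3)** If the border nodes of $U$ have $0\le x\le L$, then the root has $x\le|U|(W+2L)$.

A *loop* is a pair of nodes $u,v$ with the same state such that $v$ is strictly below $u$. Its effect is $z(u)-z(v)$, and its *body* is the subtree at $u$ minus the subtree at $v$. Loops are *disjoint* if their bodies are. A loop is *in* a set if both $u$ and $v$ belong to it.

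Deleting a body subtracts the effect of the loop from all values above it, and inserting another copy adds that effect. If the loop is in a crown $U$, either operation turns $U$ into a crown of the new derivation, which we still call $U$. Its feet and border nodes are copies of old feet and border nodes, with unchanged subtrees.

**Lemma 4.** *Let $N(k)=k^2(n+1)2^{n+2}$. Every connected set of more than $N(k)$ nodes of a derivation contains $k$ disjoint loops.*

We combine this with the fact that any $g$ elements of an abelian group of order $g$ have a non-empty subfamily with sum zero. The next lemma abstracts an argument used for boundedness in [9].

**Lemma 5.** *Let $A>0$, and let $f$ be a real function on the nodes of a derivation such that $f(v)\le A+\sum_{u\text{ child of }v}f(u)$ for all $v$. If $f\ge3^{k+1}A$ at the root, then some downward path satisfies $A\le f<3^{k+1}A$ throughout and contains $k+1$ nodes along which $f$ strictly decreases.*

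## 3 Lower Bounds

We first record how far the two theorems could be improved. As in [9], the rules $q_0\leftarrow(1,0)$ and $q_{i+1}\leftarrow0+q_i+q_i$ give $\mathrm{reach}(q_i)=\{(2^i,0)\}$. This forces $K\ge2^i$ in Theorem 3. Adding $r\leftarrow0$ and $r\leftarrow0+r+q_i$ forces $2^i$ to divide $D$. Both parameters must therefore be exponential, even for $W=1$.

Reachability in BVASS₂ is PSPACE-hard already without branching [4]. Mazowiecki and Pilipczuk [16] reduce reachability in *bounded* one-dimensional BVASS to it in polynomial time. They leave the complexity of that problem open between PSPACE and EXPTIME, so a PSPACE bound in Theorem 2 would also settle their question.

## 4 Reachability in BVASS₂

Fix a BVASS₂. We prove Theorem 3 in four steps and then give the algorithm.

### 4.1 Residue Coverability

We show that a reachable vector can be replaced by a small one with the same residue, while prescribed lower bounds are kept. We begin with a single counter.

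**Lemma 6.** *For all $m,B\ge1$ there is $\Sigma$, small in $m,B$, with the following property. Let $U$ be a crown of a run with root value $z$. By deleting and repeating loops in $U$, one can obtain a derivation in which all nodes have $y\ge0$, $|U|\le\Sigma$, and the root value $z'$ satisfies $z'\equiv z\pmod m$ and $z'_y\ge\min(z_y,B)$.*

*Proof.* Let $N=N(m^2)$. While $U$ contains $m^2$ disjoint loops with non-positive $y$-effect, delete a non-empty subfamily whose total effect is $0$ modulo $m$. No $y$-value decreases. If now $|U|\le N$, we are done.

Otherwise let $V$ be the crown of nodes with more than $N$ descendants in $U$. Each foot of $V$ has at most $2N+1$ descendants in $U$. By Lemma 4 they contain $m^2$ disjoint loops, and hence a loop with positive $y$-effect.

Delete families of loops in $V$ with total effect $0$ modulo $m$, regardless of signs, until $|V|\le N$. In the subtree at each remaining foot of $V$, insert $m(B+NW)$ further copies of its loop with positive $y$-effect. These subtrees still have $y\ge0$ everywhere, and now have $y\ge B+NW$ at their roots. By (F2), all nodes of $V$ have $y\ge B$. Finally, $|U|\le N+2N^2+N(2N+1)m(B+NW)$. ∎

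**Proposition 7.** *For all $m,B\ge1$ and $z\in\mathrm{reach}(q)$ there is $z'\in\mathrm{reach}(q)$, small in $m,B$, with $z'\equiv z\pmod m$ and $z'\ge\min(z,B)$.*

*Proof.* Let $R=B+N(m^2)W$. Call a node *high* if its value is at least $R$ in both components.

First consider a run without high nodes. We prove the claim for it with $R+W$ in place of $B$. Take $\Sigma$ from Lemma 6 for $m$ and $R+W$, and put $X=R+W+\Sigma W$. If $\|z\|<X$, take $z'=z$. Otherwise assume by symmetry that $z_x\ge X$, and let $U$ be the crown defined by $x\ge X$. Its nodes have $y<R$, so its border nodes have $y<R+W$ and $x<X$. Apply Lemma 6. By (F2) the result is a run whose root has $x\ge R+W$, and by (F3) its root value is small in $m,B$.

Now consider a run with a high node, and let $U$ be the crown of all ancestors of high nodes. Its feet are high, and the subtrees at its border have no high nodes. Replace these subtrees using the first case. By (F1) the feet stay high. Delete families of loops in $U$ with total effect $0$ modulo $m$ until $|U|\le N(m^2)$. By (F2) and (F3), the result is a run whose root value is at least $B$ and small in $m,B$. ∎

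Applying the proposition with $B=kW+1$ to the sides of a walk and using (F1) gives the following.

**Corollary 8.** *For every walk of length $k$ there is a walk through the same states whose edge effects are small in $k$ and which is enabled wherever the original is. Every component of the total effect that was non-negative, or positive, remains so.*

### 4.2 Patterns and Rays

The starting point for pumping is the following fact, proved in the appendix.

**Proposition 9.** *There are small $h_0$ and $K_0\ge w$ with the following property. Call a cycle a* generator *if its length is at most $h_0$ and its effect is in $\mathbb N^2\setminus\{0\}$. Every run whose root value has norm at least $K_0$ has a node $v$ with $\|z(v)\|\ge h_0W$ at whose configuration a generator is enabled.*

Put $X_0=h_0W$. For each state $r$ that has a generator, let $y_r\le X_0$ be least such that a generator is enabled at $r(X_0,y_r)$. Define $x_r$ symmetrically. We call $r(X_0,y_r)$ and $r(x_r,X_0)$ *generator marks*. By Corollary 8, a generator with small effect is enabled at each of them. The *marks* are the generator marks together with all $r(0,0)$, $r(w,0)$ and $r(0,w)$.

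A node *covers* $r(b)$ if it has state $r$ and value at least $b$. A generator enabled at $r(x,y)$ with $x\ge X_0$ is also enabled at $r(X_0,y)$. Hence the node in Proposition 9 covers a generator mark.

A *pattern* is a sequence of at most four marks, so there are $O(n^4)$ patterns. A run *contains* the pattern $\mu_1\cdots\mu_k$ if it has nodes $v_1,\dots,v_k$ such that $v_i$ covers $\mu_i$ and $v_{i+1}$ is an ancestor of $v_i$. We write $\tau r$ for the pattern $\tau$ extended by the mark $r(0,0)$.

**Lemma 10.** *If $q(z)$ has a run containing the patterns $\tau$ and $\tau'$, then $z'$ in Proposition 7 can be chosen so that $q(z')$ also has such a run.*

*Proof.* Build a BVASS₂ with states $(r,i,j)$, where $i$ and $j$ count the marks of $\tau$ and $\tau'$ matched so far. Each original rule passes on the largest $i$ and the largest $j$ among the children, or $0$ if there are no children. If the next mark of $\tau$ is $r(b)$, one may move from $(r,i,j)$ to $(r,i+1,j)$ through a fresh state by subtracting $b$ and adding it back. The same applies to $\tau'$.

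The reachability set of $(q,|\tau|,|\tau'|)$ consists of those $z$ for which $q(z)$ has a run containing both patterns. The new system has $O(n)$ states and small rules. Apply Proposition 7 to it. ∎

For a node $v$ of a run we define its set of *pumps* $P(v)$ inductively. It consists of all $t\in\mathbb N^2$ such that, for some $s\in\sum_{u\text{ child of }v}P(u)$, a possibly empty closed walk at the state of $v$ is enabled at $z(v)+s$ and leads to $z(v)+t$. The empty sum is $\{0\}$.

By induction, all vectors in $z(v)+P(v)$ are reachable in the state of $v$, and $P(v)$ contains $P(u)$ for every descendant $u$. Moreover, $P(v)$ is a monoid. Indeed, if $t_1,t_2$ arise from $s_1,s_2$, then the two walks lead from $z(v)+s_1+s_2$ via $z(v)+t_1+s_2$ to $z(v)+t_1+t_2$.

A *ray* is a pair $(o,p)$ of vectors in $\mathbb N^2$ with $p\ne0$. Its norm is $\max(\|o\|,\|p\|)$. Its slope, and whether it is horizontal or vertical, refer to its *direction* $p$. A pattern *yields* $(o,p)$ if $o+\mathbb Np\subseteq P(\text{root})$ in **every** run that contains the pattern. Note that a pattern yielding $(0,p)$ also yields $(wp,p)$, and that $wp\ge w$ if $p$ is positive.

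**Lemma 11.** *Let $\tau$ have length at most three and yield $(o,p)$ with $o\ge w$. Let $c$ be a simple cycle at $r$.*

1. *If $c_y<0$ and $g=|c_y|p_x+p_yc_x>0$, then $\tau r$ yields $(o,(g,0))$.*
2. *If $c\in\mathbb N^2\setminus\{0\}$, then $\tau r$ yields $(o,c)$.*
3. *If $e\in\mathbb N^2\setminus\{0\}$ and every vector in $c+\mathbb Ne$ is the effect of a simple cycle at $r$, then $\tau r$ yields $(o+c,e)$.*

*Proof.* Let $v$ match the last mark of $\tau r$. Then $o+\mathbb Np\subseteq P(v)$. If $t\in P(v)$ and $t\ge w$, then $t+c'\in P(v)$ for every simple cycle $c'$ at $r$. This gives (2) and (3). For (1), start from $o+k|c_y|p$ and apply $c$ exactly $kp_y$ times to arrive at $o+k(g,0)$. Both ends are at least $w$, and hence so are all points between them. ∎

**Lemma 12.** *There is a small $K_1\ge K_0$ such that every run whose root has $x\ge K_1$ contains a pattern of length at most two that yields a small ray $(0,p)$ with $p_x>0$.*

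*Proof.* Put $K_1=3^{n+1}K_0$. Lemma 5 with $f=x$ gives a loop with positive $x$-effect on whose path $x\ge K_0$. Decomposing this path gives a simple cycle $c$ with $c_x>0$ at the state $r$ of one of its nodes $v$. By Corollary 8 we may take $c$ small.

Some descendant of $v$ covers a generator mark $\mu$, and the pattern $\mu$ yields $(0,e)$ for a small generator $e$. If $e_x>0$, we are done. Otherwise $e$ is vertical. Then $c$ is enabled at $(w,0)+we$, and $we+c\in\mathbb N^2$. So the pattern $\mu\,r(w,0)$, which the run contains, yields $(0,we+c)$. ∎

Cycles that decrease both counters need care, since they can only be combined with pumps that occur below them. Let $\mathrm{sl}(r)$ be the least value of $d_x/d_y$ over the simple cycles $d$ at $r$ with $d_y<0$ and $d_x\le0$. This lies in $[0,w]$, or is $\infty$ if there is no such cycle. For every simple cycle $c$ at $r$, the definition gives

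$$0\le\sigma\le\mathrm{sl}(r)\ \text{ and }\ c_x-\sigma c_y>0\quad\Longrightarrow\quad c_x>0.\tag{1}$$

**Lemma 13.** *There is a small $K_2\ge K_1$ such that, for every rational $\sigma_0\ge0$, every run with root $q(x,y)$ and $x-\sigma_0y\ge K_2(1+\sigma_0)$ satisfies one of the following.*

* *(a) It contains a pattern that yields a horizontal ray that is small in $1+\sigma_0$.*
* *(b) It contains a pattern $\tau r$ such that $\tau$ yields a small ray $(0,p)$ with $p$ positive, both $\mathrm{sl}(r)$ and $\mathrm{sl}(q)$ exceed $\sigma_0$, and some simple cycle $c$ at $r$ has $c_x-\sigma_0c_y>0$.*

*Proof.* Let $\sigma(v)$ be the minimum of $\sigma_0$ and the values of $\mathrm{sl}$ at the states of the ancestors of $v$. Put $f(v)=x(v)-\sigma(v)y(v)$. Since $\sigma$ does not increase downwards, $f(v)$ is at most $W(1+\sigma_0)$ plus the sum of $f$ over the children of $v$.

Apply Lemma 5 with $A=K_1(1+\sigma_0)$ and $k=n(n+1)$, setting $K_2=3^{k+1}K_1$. The function $\sigma$ takes at most $n+1$ values, so two of the $k+1$ nodes agree on both the state and $\sigma$. On the path between them $\sigma(\cdot)$ has a constant value $\sigma$. Decomposing this path gives a simple cycle $c$, at the state $r$ of one of its nodes $v$, with
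$$0<c_x-\sigma c_y\le nK_2(1+\sigma_0).$$
By (1), $c_x>0$. Since $x(v)\ge f(v)\ge K_1$, Lemma 12 gives a pattern $\tau$ in the subtree at $v$ that yields a small $(0,p)$ with $p_x>0$. If $p_y=0$, then (a) holds. So let $p$ be positive.

If $\mathrm{sl}$ exceeds $\sigma_0$ at all ancestors of $v$, then $\sigma=\sigma_0$ and (b) holds. Otherwise the state $r'$ of some ancestor of $v$ has a simple cycle $d$ with $d_y<0$ and $d_x=\sigma d_y$. If $c_y<0$, then $c$ is small in $1+\sigma_0$, and Lemma 11(1) gives (a) with the pattern $\tau r$. If $c_y\ge0$, then $\tau r$ yields $(wp,c)$ by Lemma 11(2). By Lemma 11(1), $\tau rr'$ then yields $(wp,(g,0))$ with $g=|d_y|(c_x-\sigma c_y)$. This is small in $1+\sigma_0$ even if $c$ is not, so (a) holds. ∎

**Corollary 14.** *Let $K_3=K_2(1+w)$, and let $d$ be a simple cycle at $q$ with $d_y<0$. Every run with root $q(x,y)$ and $x\ge wy+K_3$ contains a pattern that yields a horizontal ray that is small in $\|d\|$.*

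*Proof.* If $d_x\le0$, then $\mathrm{sl}(q)\le w$, so Lemma 13 with $\sigma_0=w$ gives (a). If $d_x>0$, take the ray from Lemma 12. Either it is horizontal, or its direction is positive and Lemma 11(1) applies to $d$. ∎

### 4.3 Rows and Columns

We now fix the value of $y$ and study the reachable values of $x$.

A *drain* at $r$ is a simple cycle $d$ at $r$ with $d_y<0$ all of whose prefixes have $y$-effect at least $d_y$. For every $y\ge0$, it can be applied $k$ times to bring the second counter from $y+k|d_y|$ to $y$, provided that the first counter is at least $kw$. If $d_x\ge0$, a first counter of at least $w$ suffices. Every simple cycle with negative $y$-effect becomes a drain when rotated to start after a prefix of least $y$-effect.

At this point we have no upper bound on the $x$-effects of drains. Let $Q_t$ be the set of states that have a drain with $d_x\le t$. It matters that the next bound is linear in $t$.

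**Lemma 15.** *For all $m,C\ge1$ there is $H\ge C$, small in $m,C$, with the following property. If $t\ge1$, $r\in Q_t$, $y\le C$ and $r(x,y)$ is reachable, then $r(x',y)$ is reachable for some $x'\equiv x\pmod m$ with $\min(x,C)\le x'\le Ht$.*

*Proof.* Let $d$ be a drain at $r$ with $d_x\le t$, and put $\beta=|d_y|$. We may assume $x\ge wC+K_3$, since otherwise $x'=x$ works.

Suppose $d_x\ge0$. Proposition 7 gives $z\in\mathrm{reach}(r)$, small in $m,C$, with $z\equiv(x,y)\pmod{m\beta}$ and $z\ge(C+w,y)$. Apply $d$ to it $(z_y-y)/\beta$ times. This number is a multiple of $m$, and the result has $C\le x'\le z_x+z_yt$.

Suppose $d_x<0$, so that $\|d\|\le w$. Corollary 14 gives a pattern yielding a small ray $(o,(g,0))$. Lemma 10 gives a run that contains this pattern and has root $r(z)$, where $z$ is small in $m,C$, $z\equiv(x,y)\pmod{m\beta}$ and $z_y\ge y$. Put $k=(z_y+m\beta o_y-y)/\beta$, a multiple of $m$. The vector $z+m\beta o+m(C+kw)(g,0)$ is reachable in $r$. Apply $d$ to it $k$ times. ∎

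The next lemma, proved in the appendix, handles the part of a run in which no drain is available.

**Lemma 16.** *Let $m,B\ge1$, $B'=B+2w$ and $h=nm(B'+1)$. There is $F$, small in $m,B$, with the following property. Let $T$ be a run whose root has $y\le B$, and let $U$ be a crown on which $x\ge hW$. Assume:*

$(*)$ *No simple cycle with negative $y$-effect visits only states of nodes of $U$ and has only sides that are roots of runs with fewer nodes than $T$.*

*Then $y\le B'$ on $U$ and its border. Moreover, suppose that loops in $U$ with $y$-effect $0$ are deleted until $U$ no longer contains $m$ disjoint such loops. Then the result is a run in which $U$ has depth at most $h$ and $|U|\le F$.*

**Lemma 17.** *Let $m,B\ge1$. If $q(x,y)$ is reachable and $y\le B$, then $q(x',y)$ is reachable for some $x'$, small in $m,B$, with $x'\equiv x\pmod m$ and $x'\ge\min(x,B)$.*

*Proof.* We may assume $B\ge w$. Take $B',h,F$ from Lemma 16 and put $X=B+hW$. Take $H$ from Lemma 15 for $C=\max(B',X+W)$, and put $G=F(W+2H)$.

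Define $t_0=1$ and $t_{i+1}=w+nGt_i$. The sets $Q_{t_i}$ increase with $i$, so $Q_{t_i}=Q_{t_{i+1}}$ for some $i\le n$. Fix this $i$ and let $t=t_i$, which is small in $m,B$. We prove the claim with $x'\le Gt$ by induction on the number of nodes of a run $T$ for $q(x,y)$.

If $x<X$, take $x'=x$. If $q\in Q_t$, use Lemma 15. Otherwise let $U$ be the crown defined by having $x\ge X$ and a state outside $Q_t$.

We check $(*)$. All sides of a cycle violating it have $y<w\le B$. By the induction hypothesis they can be replaced by sides with the same $y$ and with $x\le Gt$. A rotation of the resulting cycle is a drain with $x$-effect at most $t_{i+1}$. So a state of $U$ belongs to $Q_{t_{i+1}}=Q_t$, a contradiction.

While $U$ contains $m$ disjoint loops with $y$-effect $0$, delete a non-empty subfamily whose total $x$-effect is divisible by $m$. By Lemma 16, $U$ ends up with depth at most $h$ and at most $F$ nodes. Each border node has $x<X$, or else has a state in $Q_t$ and $y\le B'$. Replace those of the second kind using Lemma 15. By (F1) the feet keep $x\ge X$. By (F2) and (F3), the result is a run whose root has $B\le x'\le Gt$. The value of $y$ at the root and the residue of $x$ are unchanged. ∎

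**Proposition 18.** *There is a small $D_0$, and for every $B\ge1$ there is $R_B$, small in $B$, such that for all $y\le B$ and all $x,x'\ge R_B$ with $x\equiv x'\pmod{D_0}$, the configuration $q(x,y)$ is reachable if and only if $q(x',y)$ is.*

*Proof.* Call a simple cycle *level* if its effect is horizontal and all its prefixes have non-negative $y$-effect. Every simple cycle with horizontal effect has a level rotation. The sides of drains and of level cycles have $y\le w$. By Lemma 17 with $B=w+1$ and (F1), every state with a drain has a small drain, and every state with a level cycle has a small level cycle.

For every state with a level cycle, choose a small one. For every pattern that yields a horizontal ray within the bound that Corollary 14 gives for small drains, choose one such ray. Let $D_0$ be the product of the $x$-components of the chosen cycles and directions. There are $O(n^4)$ factors, so $D_0$ is small.

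*Claim.* There is $R$, small in $B$, such that if $q(x,y)$ is reachable, $y\le B$ and $x\ge R$, then $q(x+jD_0,y)$ is reachable for all $j\ge R$.

Take a run for $q(x,y)$. It suffices to increase the value of one node by $(jD_0,0)$, since the increase carries over to the root. Take $B',h,F$ from Lemma 16 with $m=1$, and put $X=\max(hW,\,wB'+K_3)$.

First consider a node $r(x_1,y_1)$ with $x_1\ge X$ and $y_1\le B'$ whose state has a drain. Let $d$ be a small drain at $r$. By Corollary 14, the subtree at this node contains a pattern with a chosen ray $(o,(g,0))$. Add the pump $|d_y|D_0\,o+i(g,0)$, where $i\ge D_0o_yw$, and then apply $d$ exactly $D_0o_y$ times. This reaches
$$r\big(x_1+D_0(|d_y|o_x+o_yd_x)+ig,\ y_1\big).$$
Since $g$ divides $D_0$, we obtain $r(x_1+jD_0,y_1)$ for all $j$ beyond a small bound. So the claim holds for runs with such a node.

Assume that there is no such node and that $x\ge X$. Then $q$ has no drain. Let $U$ be the crown defined by having $x\ge X$ and a state without a drain. Condition $(*)$ holds, so all border nodes have $y\le B'$, and hence $x<X$.

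If a state of $U$ has a level cycle, then the chosen one can be iterated at that node, and the claim holds. Otherwise, every cycle on the states of $U$ with $y$-effect $0$ has non-positive $x$-effect, because it decomposes into simple cycles with $y$-effect $0$. Deleting loops in $U$ with $y$-effect $0$ one at a time therefore preserves being a run and never decreases $x$ at the root. Lemma 16 and (F3) give $x\le F(W+2X)$, which we exclude by the choice of $R$. This proves the claim.

Now let $q(x,y)$ be reachable with $y\le B$ and $x\ge R$. Lemma 17 gives a reachable $q(x'',y)$ with $x''\equiv x\pmod{D_0}$, $x''\ge R$ and $x''$ small in $B$. By the claim, $q(x',y)$ is reachable for all $x'\ge x''+RD_0$ in this residue class. Let $R_B$ be an upper bound on $x''+RD_0$. ∎

We multiply $D_0$ by its mirror image, so that it serves for columns as well.

### 4.4 Cones and Cells

We next show that every run stays close to a cone spanned by two of its own rays, and that these rays can be drawn from a set of polynomial size. This needs the following consequence of Proposition 18, proved in the appendix. Its bounds do not depend on $\lambda$.

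**Lemma 19.** *For every linear form $\lambda$ and every $z\in\mathrm{reach}(q)$, one of the following holds.*

1. *Some small $z'\in\mathrm{reach}(q)$ has $\lambda(z')\ge\lambda(z)$.*
2. *There are small $z',e\in\mathbb N^2$ with $z'+\mathbb Ne\subseteq\mathrm{reach}(q)$ and $\lambda(e)>0$.*

**Lemma 20.** *There are a small $L$ and a set $\mathcal R$ of $O(n^4)$ small rays with the following property. Every run whose root value has norm at least $K_0$ contains patterns that yield rays $(o^+,p^+)$ and $(o^-,p^-)$ in $\mathcal R$ such that the slope of $p^+$ is at least that of $p^-$, and the forms*
$$\ell^+(z)=p^+_xz_y-p^+_yz_x,\qquad \ell^-(z)=p^-_yz_x-p^-_xz_y$$
*are at least $-L$ at every node.*

*Proof.* We first show that in case (b) of Lemma 13, the pattern $\tau r$ yields a small ray of slope greater than $\sigma_0$. Apply Lemma 19 with $\lambda=x-\sigma_0y$ to every side of $c$.

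If the first alternative holds for all sides, we obtain a small simple cycle $c'$ at $r$ with $\lambda(c')>0$. By (1), $c'_x>0$. Use Lemma 11(1) if $c'_y<0$, and Lemma 11(2) otherwise. If the second alternative holds for some side, let that side range over $z'+\mathbb Ne$, make the other sides small by Proposition 7, and use Lemma 11(3).

Let the small number $K'$ bound the norms of all these rays, and of one ray yielded by each generator mark. It does not depend on $\sigma_0$. Let the small number $K''\ge K'$ bound the rays of Lemma 13(a) for all $\sigma_0\le K'$. Call a ray *admissible* if its norm is at most $K'$, or if it is horizontal or vertical with norm at most $K''$. For every pattern that yields an admissible ray, put one such ray of greatest slope and one of least slope into $\mathcal R$.

A run as in the statement contains a generator mark. Among the admissible rays yielded by its patterns, choose $(o^+,p^+)\in\mathcal R$ of greatest slope and $(o^-,p^-)\in\mathcal R$ of least slope.

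If $p^+$ is horizontal, then $\ell^+\ge0$ at every node. Otherwise its slope $\sigma_0$ is at most $K'$. If some node had $x-\sigma_0y\ge K_2(1+K')$, then Lemma 13 would give a pattern in its subtree that yields an admissible ray of greater slope. So no node does, and $\ell^+\ge-L$ for $L=K''K_2(1+K')$. The bound for $\ell^-$ is the mirror image. ∎

Near the boundary of the cone, a change of coordinates takes us back to rows.

**Lemma 21.** *Let $p$ be a positive direction of a ray in $\mathcal R$, and let $\ell(z)=p_xz_y-p_yz_x$. There is a small $D_p$ with the following property. Suppose that $q(z)$ has a run on which $\ell\ge-L$. Let $z'\in\mathbb N^2$ satisfy $z'\equiv z\pmod{D_p}$ and $\ell(z')=\ell(z)\le B$, where $B\ge1$. If $\|z\|$ and $\|z'\|$ exceed a certain bound that is small in $B$, then $q(z')$ is reachable.*

*Proof.* Define two injective affine maps with the same linear part:
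$$\varphi(s)=(s_x-L,\ \ell(s)+L),\qquad\psi(s)=(s_x,\ \ell(s)+p_yL).$$
Note that $\varphi(s)\ge0$ implies $s\ge0$. Also $\psi(s)\ge0$ whenever $s\ge0$ and $s_x<L$.

We build a new BVASS₂. By Proposition 18 for columns, the set $\{s\in\mathrm{reach}(r):s_x<L\}$ has the form $A\cup(A'+\mathbb N(0,D_0))$, where $A$ and $A'$ consist of small vectors. Its image under $\psi$ can therefore be made the reachability set of a state $\bar r$, using small rules and one auxiliary state.

Add a state $\hat r$ for each $r\in Q$. For each rule $r\leftarrow a+r_1+\dots+r_k$ and each choice of $\tilde r_i\in\{\hat r_i,\bar r_i\}$, add the rule $\hat r\leftarrow a'+\tilde r_1+\dots+\tilde r_k$ with
$$a'=\varphi\Big(a+\sum_i s_i\Big)-\sum_i\chi_i(s_i).$$
Here $\chi_i=\varphi$ if $\tilde r_i=\hat r_i$, and $\chi_i=\psi$ otherwise. The vector $a'$ is small and does not depend on the $s_i$.

By induction on runs of the new system, $\mathrm{reach}(\hat r)\subseteq\varphi(\mathrm{reach}(r))$. Conversely, take a run of the original system on which $\ell\ge-L$. By induction on its nodes, each node $r(s)$ with $s_x\ge L$ has $\varphi(s)\in\mathrm{reach}(\hat r)$.

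Let $D_p$ be the modulus of Proposition 18 for the new system, which has $3n$ states. As $-L\le\ell(z)=\ell(z')\le B$ and $p$ is positive, large norms force $z_x$ and $z'_x$ to be large. A bound that is small in $B$ thus ensures that $\varphi(z)\in\mathrm{reach}(\hat q)$, and that $\varphi(z)$ and $\varphi(z')$ lie beyond the threshold of Proposition 18 in their common row, whose index is at most $B+L$. Hence $\varphi(z')\in\mathrm{reach}(\hat q)$, and so $z'\in\mathrm{reach}(q)$. ∎

*Proof of Theorem 3.* Let $D$ be the product of $D_0$, of all non-zero $|\det(p,p')|$ for directions $p,p'$ of rays in $\mathcal R$, and of all moduli from Lemma 21 and its mirror image. There are polynomially many small factors, so $D$ is small. We choose the small number $K$ to exceed the coefficients and thresholds that appear below.

Let $z\in\mathrm{reach}(q)$, and let $z'\ne z$ lie in the same $(K,D)$-cell. Then $\|z\|,\|z'\|>K\ge K_0$. Apply Lemma 20 to a run for $q(z)$, and put $\delta=\ell^+(p^-)=\ell^-(p^+)\ge0$.

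If $\delta>0$, Lemma 10 gives a small $z_0\equiv z\pmod\delta$ such that $q(z_0)$ has a run containing both patterns. The small vector $z_1=z_0+\delta(o^++o^-)$ then satisfies
$$z_1+\mathbb Np^++\mathbb Np^-\subseteq\mathrm{reach}(q).$$
Let $B\ge1$ be a small upper bound on $\ell^+(z_1)$ and $\ell^-(z_1)$ that is valid for all runs.

*Case 1: $\ell^+(z)>B$ and $\ell^-(z)>B$.* Then $\delta>0$, since otherwise $\ell^-$ would be a negative multiple of $\ell^+$. The two inequalities also hold for $z'$, and $z'\equiv z_1\pmod\delta$. So both coefficients in
$$z'-z_1=\frac{\ell^-(z'-z_1)}{\delta}\,p^++\frac{\ell^+(z'-z_1)}{\delta}\,p^-$$
are natural numbers, and $q(z')$ is reachable.

*Case 2: otherwise.* By symmetry assume $-L\le\ell^+(z)\le B$. Then $\ell^+(z')=\ell^+(z)$. If $p^+$ is horizontal or vertical, then $z$ and $z'$ lie in a common row or column of small index, and Proposition 18 applies. If $p^+$ is positive, Lemma 21 applies. In both cases $q(z')$ is reachable. ∎

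### 4.5 The Algorithm

Let $K=(2nW)^{\mathrm{poly}(n)}$ be the upper bound from Theorem 3. Increasing the first parameter refines the cells, so the theorem holds for this $K$ and some $D\le K$. The algorithm tries all such $D$.

> **Algorithm 1.** On input $q(z)$, do the following for each $D\in\{1,\dots,K\}$.
>
> 1. Start with the empty set $I_D$ of pairs of a state and a $(K,D)$-cell.
> 2. While there are a rule $r\leftarrow a+r_1+\dots+r_k$, pairs $(r_i,Z_i)\in I_D$ and a pair $(r,Z)\notin I_D$ such that $a+Z_1+\dots+Z_k$ meets $Z$, add $(r,Z)$ to $I_D$.
> 3. Reject if no pair $(q,Z)\in I_D$ has $z\in Z$.
>
> Accept if no $D$ led to rejection.

*Proof of Theorem 2.* For every $D$, the set of configurations described by the final $I_D$ is closed under the rules. It therefore contains all reachable configurations, and these are accepted.

For the $D$ of Theorem 3, every pair added to $I_D$ describes only reachable configurations. Indeed, by induction the cell $Z$ in step 2 meets $\mathrm{reach}(r)$, so it is contained in $\mathrm{reach}(r)$. Hence unreachable configurations are rejected.

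The $O(K^3)$ lines that define the cells form an arrangement with $O(K^6)$ faces of all dimensions, which can be listed in time polynomial in $K$. A cell is the intersection of a face with a residue class in $\mathbb N^2$. After substituting the residues, the test in step 2 is an integer linear program with at most four variables. Feasibility of integer linear programs with a fixed number of variables is decidable in polynomial time [12]. So the total time is polynomial in $K$ and the length of the input. ∎

## 5 Inclusion, Equivalence and Boundedness

Algorithm 1 computes entire reachability sets, so it decides further problems. Inclusion and equivalence for VASS in dimension two were studied by Howell, Rosier, Huynh and Yen [11].

**Theorem 22.** *Given a BVASS₂ in binary and states $q,r$, it is decidable in EXPTIME whether $\mathrm{reach}(q)\subseteq\mathrm{reach}(r)$, whether $\mathrm{reach}(q)=\mathrm{reach}(r)$, and whether $\mathrm{reach}(q)$ is finite.*

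*Proof.* Every $I_D$ describes a superset of the reachable configurations, and one describes exactly these. Whether a $(K,D)$-cell meets a $(K,D')$-cell is an integer program with four variables. We can therefore compare the described sets and select a least one, which is exact. Inclusion and equality can be read off its cells.

The vertices of the arrangement have norm at most $2K^2$, so a face containing a point of larger norm is unbounded. An unbounded face is invariant under adding some non-zero integer vector, and hence under adding $D$ times that vector. Thus a cell is infinite exactly if it contains a point of norm above $2K^2$, which integer programming again decides. ∎

## 6 Conclusion

Reachability sets of BVASS₂ have descriptions of exponential size that can be computed in exponential time. This places reachability, inclusion, equivalence and boundedness in EXPTIME. The exact complexity of reachability remains open. It lies between PSPACE and EXPTIME under binary encoding, and between NP and EXPTIME under unary encoding. Theorem 3 cannot extend to dimension three, where even VASS have reachability sets that are not semilinear [10].

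## A Missing Proofs

### A.1 Missing Proofs from Section 2

*Proof of Lemma 4.* Suppose that the set does not contain $k$ disjoint loops, and measure heights within the set. Any $n+1$ consecutive nodes of a downward path contain a loop, so every such path has fewer than $k(n+1)$ nodes. The nodes of height exactly $n$ are pairwise incomparable and each has a loop in its subtree, so there are fewer than $k$ of them. Every node of height at least $n$ is an ancestor of one of these, which gives at most $k^2(n+1)$ such nodes. The remaining nodes form at most $2k^2(n+1)$ trees, each with fewer than $2^n$ nodes. The total is at most $N(k)$. ∎

*Proof of Lemma 5.* A node $v$ with $f(v)\ge3A$ has a child $u$ with $f(u)\ge(f(v)-A)/2\ge f(v)/3$. Start at a lowest node with $f\ge3^{k+1}A$ and follow such children until $f<3A$. Drop the starting node. The remaining path visits each interval $[3^iA,3^{i+1}A)$ for $i=k,\dots,0$, and the first visits occur in this order. ∎

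### A.2 Missing Proofs from Section 4.2

We first treat growth close to an axis.

**Lemma 23.** *Let $B\ge1$, $k=nB(B+1)$, $X\ge B+kW$ and $L\ge W$. Let $U$ be a crown of a run with root state $q$, such that $x\ge X$ and $y<B$ on $U$, and $x\le L$ on its border. If the root has $x>3N(B)L$, then one of the following holds.*

1. *A cycle with horizontal effect and length at most $nB$ is enabled at a node of $U$.*
2. *A walk of length at most $k$ is enabled at a node of $U$ and leads to some $q(z')$ with $z'\ge B$.*

*Proof.* Repeatedly pick a loop in $U$ with $y$-effect $0$ whose path has at most $nB$ edges. If its $x$-effect is non-positive, delete it. This keeps all $y$-values and decreases no $x$-value. If its $x$-effect is positive, then (1) holds at the original value of its lower node, since that value has the same $y$ and has $x\ge nBW$.

If no such loop remains, then $U$ has depth at most $nB$, and so contains no loop with $y$-effect $0$ at all. By (F3), $|U|>N(B)$, so $U$ contains $B$ disjoint loops. If one of them has positive $y$-effect, insert $B$ further copies of it. Otherwise delete them all.

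In both cases all $y$-values stay non-negative, the root gets $y\ge B$, and $U$ has depth at most $k$. By (F2) the result is a run whose root has $x\ge B$. The path from a foot to the root gives (2). ∎

*Proof of Proposition 9.* Call a strongly connected component of the graph *expansive* if some non-negative combination of its simple cycles is positive.

*Short positive cycles.* In an expansive component, two simple cycles $c,c'$ suffice for such a combination, by Carathéodory's theorem. If neither is positive, we can write $c=(\gamma,-\delta)$ and $c'=(-\alpha,\beta)$ with $0\le\alpha,\delta\le w$, $\beta,\gamma\ge1$ and $\beta\gamma>\alpha\delta$. The last inequality still holds for $\bar\beta=\min(\beta,w^2+1)$ and $\bar\gamma=\min(\gamma,w^2+1)$. Hence $(\alpha+\bar\beta)c+(\bar\gamma+\delta)c'\ge1$.

In every case there is thus a positive integer combination with coefficients at most $w^2+w+1$. Multiply it by $3w+1$ and connect the two cycles to a given state by three simple paths. This shows that every state of the component has a cycle with positive effect and length at most
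$$h_1=3n+2n(3w+1)(w^2+w+1).$$

Now put
$$B=h_1W,\quad k=nB(B+1),\quad h_0=k+n+h_1\big((k+n)W+1\big),$$
$$X=h_0W,\quad M=3N(B)X,\quad M'=n(M+W).$$
Then $B\ge2w+1$ and $X\ge B+kW$. Consider a run in which no generator is enabled at a node of norm at least $X$. We show that all its values have norm at most $(10M'^2)^nX$, which proves the proposition. Alternative (1) of Lemma 23 is impossible in this run.

*Thin states.* Call a state *thin* if it has no reachable vector $z\ge w+1$. We claim that every node with a thin state has norm at most $M$. Suppose by symmetry that such a node has $x>M$, and let $U$ be the crown of its subtree defined by $x\ge X$. All nodes of $U$ have $y<B$, since otherwise a simple path would lead to the thin state with a value at least $B-w\ge w+1$. Lemma 23(2), with $L=X$, now contradicts thinness.

We go through the components in topological order. Let $L\ge X$ bound the norms of the nodes with states in earlier components, and let $v$ have its state $q$ in the current component $S$. It suffices to show $\|z(v)\|\le10M'^2L$.

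*Case 1: $S$ is expansive.* Suppose $x(v)>3N(B)L$. Let $U$ be the crown of the subtree at $v$ defined by having $x\ge X$ and a state in $S$. Its nodes have $y<B$, since otherwise the short positive cycle would be an enabled generator. Its border nodes have $x\le L$.

Lemma 23(2) gives a walk from a node $u\in U$ to some $q(z')$ with $z'\ge B$. Continue with $(k+n)W+1$ copies of the short positive cycle at $q$, and return to the state of $u$ along a simple path. This is a generator enabled at $u$, a contradiction. So $x(v)\le3N(B)L\le10M'^2L$, and likewise for $y(v)$.

*Case 2: $S$ is not expansive.* Every edge within $S$ lies on a simple cycle. The state of its side, if it has one, is thin, since a side of value at least $w+1$ would make that cycle positive. Descend from $v$ within $S$ to a node that has no child with a state in $S$. This node has norm at most $3L$. The edges of the path $\pi$ from it to $v$ have norm at most $M+W$. So simple paths and simple cycles formed from these edges have norm at most $M'$.

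We look for a final segment $\pi'$ of $\pi$ that starts at norm at most $3L+M'$ and whose edges form no simple cycle with effect in $\mathbb N^2\setminus\{0\}$. If $\pi$ itself does not qualify, then by symmetry its edges form a horizontal simple cycle. As $S$ is not expansive, no simple cycle of $S$ then has positive $y$-effect, so $y\le3L+M'$ along $\pi$. If $x(v)<X$, the required bound already holds. Otherwise let $\pi'$ be the longest final segment on which $x\ge X$. It starts at norm at most $3L+M'$. A horizontal simple cycle formed from its edges, rotated to start after a prefix of least $y$-effect, would be a generator enabled at one of its nodes. So $\pi'$ qualifies.

Let $\Gamma$ be the set of effects of the simple cycles formed from edges of $\pi'$. No non-negative combination of $\Gamma$ is positive. None is horizontal either: it would have to involve a cycle with positive $y$-effect, and slightly increasing that coefficient would make it positive. By symmetry, none is vertical.

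By Farkas' lemma, the polyhedron $\{\lambda\ge(1,1):\lambda\cdot c\le0\text{ for all }c\in\Gamma\}$ is therefore non-empty. At a vertex $\lambda$ of it, one component is $1$ and the other is at most $M'$. Decomposing $\pi'$ into a simple path and simple cycles gives
$$\|z(v)\|\le\lambda\cdot z(v)\le2M'(3L+2M')\le10M'^2L.\qquad∎$$

### A.3 Missing Proofs from Section 4.3

*Proof of Lemma 16.* The path from a node of $U$ to the root decomposes into a simple path and simple cycles. By $(*)$, these cycles have non-negative $y$-effect. Hence $y\le B+w$ on $U$, and $y\le B+w+W\le B'$ on its border.

The deletions do not change any $y$-value. Afterwards, no downward path in $U$ has $m+1$ nodes with the same state and the same $y$. So $U$ has depth at most $h$, and by (F2) the result is a run. It has at most as many nodes as $T$, so by $(*)$ every loop in $U$ has non-negative $y$-effect.

For $v\in U$, let $\mathrm{St}(v)$ be the set of states of its descendants in $U$. A *layer* is a maximal connected subset of $U$ on which $\mathrm{St}$ is constant. We claim that no layer $\Lambda$ contains $m+B'+1$ disjoint loops.

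Otherwise more than $B'$ of these loops have positive $y$-effect. Delete those from the subtree at the top of $\Lambda$. The root of the resulting derivation has $y<0$, while all $x$-values are non-negative by (F2). Let $u$ be a lowest node with $y<0$. Only nodes of $\Lambda$ have changed their values, so $u\in\Lambda$.

Since the deleted loops were in $\Lambda$, the node $u$ has a descendant $f\in\Lambda$ that had no child in $\Lambda$. The subtree at $f$ is unchanged. As $\mathrm{St}(f)=\mathrm{St}(u)$ before the deletion, this subtree contains a node $u'\in U$ with the state of $u$, and $y(u')\ge0$. The path from $u'$ to $u$ is then a cycle with negative $y$-effect on states of $U$. By the choice of $u$, its sides are roots of runs, and these have fewer nodes than $T$. One of its simple cycles contradicts $(*)$. This proves the claim.

By Lemma 4, each layer has at most $N=N(m+B'+1)$ nodes, and hence at most $2N$ layers directly below it. A downward path meets at most $n$ layers, since $\mathrm{St}$ shrinks from one to the next. So $F=(2N)^n$ suffices. ∎

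### A.4 Missing Proofs from Section 4.4

*Proof of Lemma 19.* Call a vector *marginal* if one of its components is below $5w$. Call a state *active* if it has a simple cycle $c$ with $\lambda(c)>0$ and a negative component.

*Claim.* Let $r(s)$ be reachable, with $s$ marginal or $r$ active. Then there is a small $s'\in\mathrm{reach}(r)$ with $s'\ge\min(s,4w)$ such that

* (α) $\lambda(s')\ge\lambda(s)$, or
* (β) $s'+\mathbb Ne\subseteq\mathrm{reach}(r)$ for a small $e$ with $\lambda(e)>0$.

Suppose that $s$ is marginal, say $s_y<5w$, and put $R=\max(R_{5w},4w)$. If $s_x<R$, take $s'=s$. Otherwise subtract a multiple of $e=(D_0,0)$ to bring the first component into $[R,R+D_0)$. By Proposition 18, this gives (α) if $\lambda(e)\le0$, and (β) otherwise. If $s$ is not marginal and $r$ is active, iterate the cycle $c$ until the vector is marginal. The result is at least $4w$ and has a larger value of $\lambda$, so the previous case applies. This proves the claim.

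Take a run for $q(z)$. If $z$ is marginal or $q$ is active, the claim proves the lemma. Otherwise let $U$ be the crown defined by having a non-marginal value and a non-active state. The claim applies to all its border nodes.

For alternative (2) of the lemma, it suffices to find a state $r$ of the run and small $s\ge w$ and $e$ with $s+\mathbb Ne\subseteq\mathrm{reach}(r)$ and $\lambda(e)>0$. A simple path from $r$ to $q$, made small by Corollary 8, then carries these vectors to $q$.

Suppose that (β) holds at a border node. Replace its value by $s'$. Replace the value of its sibling, if it has one, using Proposition 7 with $B=4w$. By (F1) the parent gets a small value of at least $3w$, to which any multiple of $e$ can be added. So (2) holds.

Otherwise replace all border nodes using (α). The result is a derivation with small border values, in which the feet have values at least $3w$ and $\lambda$ has not decreased at the root.

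While $U$ has depth greater than $n$, take a node whose longest downward path in $U$ has exactly $n+1$ nodes. By (F2) and (F3), its subtree is a run in which the nodes of $U$ have small values of at least $w$. This subtree contains a loop in $U$ whose path is a simple cycle $e$, and $e$ is small. If $\lambda(e)>0$, then $e\ge0$ because its state is not active. It can then be iterated from the lower node of the loop, and (2) holds. If $\lambda(e)\le0$, delete the loop and continue.

If (2) is never obtained, the process ends with $U$ of depth at most $n$. By (F2) and (F3), the derivation is then a run with a small root value, and (1) holds. ∎
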